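\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cS}{\mathcal S}
\newcommand{\eqZ}[1][k]{\equiv^{\Z}_{#1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\scp}{sc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\GL}{GL}

\title{Cohomological Equivalence Needs Logarithmic\\ but Not Linear Width\\[0.5em]
\large Singly exponential counterexamples and a sublinear upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
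\maketitle

\begin{abstract}
Gkantzounis recently constructed, for every $k$, non-isomorphic graphs that are cohomologically $k$-equivalent in the sense of \'O~Conghaile. These graphs have $2^{\Theta(4^k)}$ vertices, and he asked whether polynomial or even linear size is possible. We remove one exponential: there are such pairs with $2^{O(k)}$ vertices, and their maximum degree is bounded by an absolute constant. The new ingredient is a presentation of a product of $n$ signs over $\F_3$ that has size $2^{O(n)}$ and in which each element reveals only a bounded number of the signs.

We also show that linear size is impossible: width $o(N)$ decides isomorphism of all graphs with $N$ vertices. To prove this we show that constant width solves every coset constraint satisfaction problem of bounded arity over a fixed finite group, and hence decides isomorphism of graphs with bounded colour classes. Whether polynomial size is possible remains open.
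\end{abstract}

\section{Introduction}

Cai, F\"urer and Immerman~\cite{CFI92} showed that counting logic needs $\Omega(N)$ variables to distinguish all graphs with $N$ vertices. Berkholz and Grohe~\cite{BG17} proved a linear lower bound of the same kind for the Diophantine relaxation of isomorphism. \'O~Conghaile's cohomological $k$-equivalence $\eqZ$~\cite{OC22} combines the two methods. It repeatedly discards the local isomorphisms that lose the bijective pebble game or cannot be extended to an integral solution. Gkantzounis~\cite{Gka26} proved that no fixed $k$ makes this test complete, using graphs with $2^{\Theta(4^k)}$ vertices. He showed that his construction cannot be made smaller, and his first open question asks for pairs of size polynomial, or even linear, in $k$.

Let $w(N)$ be the least $k$ for which $\eqZ$ coincides with isomorphism on graphs with at most $N$ vertices. The result of~\cite{Gka26} gives $w(N)=\Omega(\log\log N)$. The best upper bound we know of is the linear one inherited from the Weisfeiler--Leman algorithm, $3N/20+o(N)$~\cite{SS25}. We improve both bounds.

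\begin{theorem}[Main result]\label{thm:main}
There is a constant $\Delta$ such that for every $k\ge1$ there are simple undirected graphs $A_k$, $B_k$ of maximum degree at most $\Delta$, with $2^{O(k)}$ vertices, satisfying
\[
A_k\not\cong B_k\qquad\text{and}\qquad A_k\eqZ B_k .
\]
In particular $w(N)=\Omega(\log N)$.
\end{theorem}

\paragraph{Idea of the proof.}
We follow the plan of~\cite{Gka26}. A system over $\F_3$ forces a sign $\chi(g)$ to be $+1$, a system over $\F_2$ forces it to be $-1$, and no small partial isomorphism determines it. In~\cite{Gka26} the sign is that of a permutation of $n$ points, and about $\log_4n$ vertices determine it. Our sign is a product of $n$ signs, one for each level of a tree of bounded branching. The linear system over $\F_3$ is built one level at a time, at the cost of a constant factor per level. Fixing a node of the tree constrains at most six further levels, so $\Omega(n)$ nodes are needed to determine the product.

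\paragraph{Further results.}
The natural goal after Theorem~\ref{thm:main} is linear size, as in~\cite{CFI92,BG17}. It cannot be reached by any construction.

\begin{theorem}\label{thm:upper}
For every $m\ge2$ there is a constant $k_0(m)$ such that, for graphs $A,B$ with $N$ vertices and $k\ge 2N/m+k_0(m)$, the relation $A\eqZ B$ implies $A\cong B$. Hence $w(N)=o(N)$.
\end{theorem}

We deduce this from a completeness theorem.

\begin{theorem}\label{thm:coset}
For every $c$ there is a $k$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Cohomological $k$-consistency decides every constraint satisfaction instance whose variables range over groups of order at most $c$ and whose constraints have arity at most $c$ and are cosets of subgroups.
\item On vertex-coloured graphs whose colour classes have at most $c$ elements, $\eqZ$ coincides with isomorphism.
\end{enumerate}
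\end{theorem}

Thus bounded colour classes make the test complete at constant width, whereas bounded degree does not. Theorem~\ref{thm:upper} answers the linear half of the question in~\cite{Gka26}. We do not settle the polynomial half.

Section~\ref{sec:cert} recalls the definition. Section~\ref{sec:sign} constructs the hidden sign, and Section~\ref{sec:pair} builds two relational structures from it. Sections~\ref{sec:family} and~\ref{sec:dist} prove their equivalence, and Section~\ref{sec:graphs} turns them into graphs. Sections~\ref{sec:coset} and~\ref{sec:width} prove Theorems~\ref{thm:coset} and~\ref{thm:upper}; they do not depend on the construction. Section~\ref{sec:disc} lists open questions.

\paragraph{Relation to earlier work.}
Coupling two characteristics through a locally invisible sign, and producing one family of distributions for each value of that sign, are ideas of~\cite{Gka26}. Combining the two families by B\'ezout's identity goes back to~\cite{BG17}. We spread equations over many sites by flows, in the manner of Tseitin formulas and of~\cite{CFI92}. Linear lower bounds for cohomological $k$-consistency are known for constraint satisfaction~\cite{LP25,CN25,CGP26}. Theorem~\ref{thm:upper} shows that they have no analogue for graph isomorphism.

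Lichter and Pago~\cite{LP25} observe that affine relaxations solve coset problems over abelian groups, and they give Kompatscher's proof for $2$-nilpotent groups of odd order. They also show that several affine hierarchies fail on coset problems over $S_{18}$, and ask whether cohomological $k$-consistency fails on some tractable template. Barto, Hadek and Zhuk~\cite{BHZ26} solve the coset problem of the dihedral group of order eight at the second level of the affine hierarchy. Theorem~\ref{thm:coset}(a) covers all finite groups, so no coset template answers the question of Lichter and Pago. Our induction along normal subgroups is modelled on the algorithms for bounded colour classes~\cite{FHL80,Luk86}. Section~\ref{sec:width} uses Zemlyachenko's valence reduction~\cite{ZKT85,Bab81}.

\section{The certificate for cohomological equivalence}\label{sec:cert}

Let $A,B$ be finite structures over one relational signature. For a family $\cS$ of partial isomorphisms, $\cS(U)$ is the set of members with domain $U$. Restriction of maps extends linearly to the free abelian groups $\Z\cS(U)$. A \emph{$k$-witness} is a nonempty family $\cS$ of partial isomorphisms from $A$ to $B$ of size at most $k$, closed under restriction, in which every $t$ satisfies the following.
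\begin{enumerate}[label=(W\arabic*)]
\item If $|t|<k$, there is a bijection $f:A\to B$ with $t\cup\{a\mapsto f(a)\}\in\cS$ for all $a\in A$.
\item There are $r_U\in\Z\cS(U)$, for $|U|\le k$, that are compatible under restriction and satisfy $r_{\dom t}=[t]$. The same holds for $t^{-1}$ in the family $\cS^{-1}$ of inverse maps.
\end{enumerate}
Definition~6 of~\cite{OC22} starts from all partial isomorphisms of size at most $k$ and deletes those that violate these conditions until a fixpoint is reached. We read (W1) as in~\cite[Section~3]{Gka26}. A nonempty fixpoint is a witness, and no member of a witness is ever deleted. Hence $A\eqZ B$ if and only if a $k$-witness exists.

We write $[n]=\{1,\dots,n\}$, and $[i=1]$ for the number that is $1$ if $i=1$ and $0$ otherwise.

\section{A hidden sign}\label{sec:sign}

\paragraph{Cells.}
Fix $n\ge1$. We define a rooted tree of \emph{cells} with levels $0,\dots,n$. Level $j$ consists of a set $E_j$ of \emph{generators} and a set $R_j$ of \emph{relations}. Each relation carries an ordered triple $(e_1,e_2,e_3)$ of distinct generators of its level and coefficients $c_i=\pm1$. We use its name also for the vector $c_1e_1+c_2e_2+c_3e_3\in\F_3^{E_j}$. Let $W_j$ be the span of these vectors.

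Level $0$ consists of one generator $o$, which we call \emph{principal}. The cells of level $j\ge1$ are the following children of the cells of level $j-1$.
\begin{itemize}
\item A generator $e$ has as children the three generators $(e,a)$, $a\in\F_3$. They are principal if $e$ is.
\item A principal generator $e$ has six more children, the \emph{fibre relations} $(e,a_1)+(e,a_2)+(e,a_3)$, one for each ordering $(a_1,a_2,a_3)$ of $\F_3$.
\item Let $r=c_1e_1+c_2e_2+c_3e_3$ be a relation. For $a\in\F_3^3$ let $[a]=a+\F_3(1,1,1)$. The children of $r$ are the \emph{auxiliary} generators $w_{r,a}$ and $u_{r,[a]}$, which are not principal, and the relations
\[
r'_a=c_1(e_1,a_1)+c_2(e_2,a_2)-w_{r,a},\qquad r''_a=w_{r,a}+c_3(e_3,a_3)-u_{r,[a]} .
\]
\end{itemize}
A cell has at most $3\cdot27+9=90$ children.

\paragraph{The group.}
Choose $\sigma_j\in\F_2$ for each $j\in[n]$, and $s_e\in\F_3$ for each generator $e$ of level less than $n$. These data define an automorphism $g$ of the tree. It fixes $o$, and on level $j$ it satisfies
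\[
g(e,a)=\bigl(ge,\ (-1)^{\sigma_j}a+s_e\bigr).
\]
A fibre relation goes to the fibre relation on the image of its triple. The children of $r$ with parameter $a$ go to the corresponding children of $gr$ with parameter $((-1)^{\sigma_j}a_i+s_{e_i})_{i=1}^3$. This is well defined on the classes $[a]$, because all three coordinates receive the same sign. By induction, $g$ preserves the ordered triples and the coefficients of relations.

These automorphisms form a group $G$, and each $\sigma_j:G\to\F_2$ is a homomorphism. Put
\[
\chi(g)=(-1)^{\sigma_1(g)+\dots+\sigma_n(g)} .
\]

\begin{lemma}\label{lem:beta}
There is a vector $\beta\in\F_3^{E_n}\setminus W_n$ with $g\beta\equiv\chi(g)\beta\pmod{W_n}$ for all $g\in G$.
\end{lemma}

\begin{proof}
Define linear maps $\partial:\F_3^{E_{j-1}}\to\F_3^{E_j}$ by $\partial e=(e,1)-(e,0)$. Put $\beta_0=o$, $\beta_j=\partial\beta_{j-1}$ and $\beta=\beta_n$. Each $\beta_j$ is supported on principal generators.

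We have $r'_a+r''_a=\sum_ic_i(e_i,a_i)-u_{r,[a]}$. The difference of these vectors for $a=(1,1,1)$ and $a=(0,0,0)$ is $\partial r$. Hence $\partial W_{j-1}\subseteq W_j$. If $e$ is principal, a fibre relation gives $(e,a+1)-(e,a)\equiv\partial e\pmod{W_j}$ for every $a$. Therefore $g\,\partial e\equiv(-1)^{\sigma_j(g)}\partial(ge)$. Induction on $j$ now gives $g\beta_j\equiv(-1)^{\sigma_1(g)+\dots+\sigma_j(g)}\beta_j\pmod{W_j}$.

Next we define linear forms $\varphi_j$ that vanish on $W_j$. Put $\varphi_0(o)=1$ and
\[
\varphi_j(e,a)=a\,\varphi_{j-1}(e),\qquad
\varphi_j(w_{r,a})=\sum_{i=1}^2c_ia_i\varphi_{j-1}(e_i),\qquad
\varphi_j(u_{r,[a]})=\sum_{i=1}^3c_ia_i\varphi_{j-1}(e_i).
\]
The last value depends only on $[a]$, since $\varphi_{j-1}(r)=0$. The form $\varphi_j$ vanishes on $r'_a$ and $r''_a$ by definition, and on fibre relations because $0+1+2=0$. Finally $\varphi_j\partial=\varphi_{j-1}$, so $\varphi_n(\beta)=1$.
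\end{proof}

\begin{lemma}[Hiding]\label{lem:hide}
Let $X$ be a set of cells. For all but at most $6|X|$ levels $j\in[n]$ there is a $\tau\in G$ that fixes every cell of $X$ and has $\sigma_j(\tau)=1$ and $\sigma_i(\tau)=0$ for $i\ne j$.
\end{lemma}

\begin{proof}
Replacing each cell by a descendant, we may assume that $X$ lies on level $n$. Let $X_j$ be the set of its ancestors on level $j$.

The \emph{scope} $\scp(x)$ of a generator $x$ is $\{x\}$, and the scope of a relation is the set of its three generators. The \emph{trace} $\tr(x)$ of a cell $x\ne o$ is defined as follows. For $x=(e,a)$ and for a fibre relation it is the scope. For $w_{r,a}$, $r'_a$ and $r''_a$ it is $\{(e_i,a_i):i\le3\}$. For $u_{r,[a]}$ it is the same set, for one fixed representative $a$ of the class. For sets of cells we take unions. The definitions give three properties.
\begin{enumerate}[label=(T\arabic*)]
\item If $g$ fixes the parent of $x$ and every element of $\tr(x)$, then it fixes $x$.
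\item If $(e,a)\in\tr(x)$, then $e$ is in the scope of the parent of $x$. Unless $x$ is a fibre relation, $\tr(x)$ contains at most one child of each $e$.
\item Every element of $\scp(x)\setminus\tr(x)$ is an auxiliary generator with the same parent as $x$.
\end{enumerate}

Call level $j$ \emph{free} for $X$ if $\tr(X_j)$ contains at most one child of each generator. For a free level define $\tau$ by $\sigma_j=1$ and $s_e=2a$ for $(e,a)\in\tr(X_j)$, with all other data zero. Then $\tau$ is the identity on the levels before $j$ and fixes $\tr(X_j)$ pointwise. By (T1) it fixes $X_j$ pointwise. If $\tau$ fixes a cell of level at least $j$, it fixes the generators $e$ in its scope and all their children $(e,a)$. By (T1) and (T2) it then fixes the children of that cell. So $\tau$ fixes $X$ pointwise.

It remains to show that adding one cell $x$ to $X$ spoils at most six free levels. Let $x_j$ be the ancestor of $x$ on level $j$, and let $j_0$ be least with $x_{j_0}\notin X_{j_0}$. No level before $j_0$ is spoiled. For $j\ge j_0$ we have $x_j\notin X_j$, and we put
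\[
m_j=|\scp(x_j)\cap\scp(X_j)|\le3 .
\]
Let $j>j_0$. Since $x_{j-1}\notin X_{j-1}$, property (T3) shows that every generator counted by $m_j$ has the form $(e,a)$ and lies in $\tr(x_j)\cap\tr(X_j)$. By (T2), its parent $e$ is counted by $m_{j-1}$. Suppose that $x_j$ is not a fibre relation. Then $(e,a)\mapsto e$ is injective on these generators, so $m_j\le m_{j-1}$. If level $j$ is spoiled, there are $e$ and $a\ne a'$ with $(e,a)\in\tr(x_j)$ and $(e,a')\in\tr(X_j)$. As the level was free, $(e,a)\notin\tr(X_j)$. Thus $e$ is counted by $m_{j-1}$ and none of its children is counted by $m_j$. Hence $m_j<m_{j-1}$.

At most one $x_j$ is a fibre relation, because no descendant of a relation is principal. If there is one, all earlier $x_j$ are generators and have $m_j\le1$. So the spoiled levels are at most the level $j_0$, one level before the fibre relation, the level of the fibre relation, and three later levels. If there is none, the bound is $1+3$.
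\end{proof}

\section{The pair of structures}\label{sec:pair}

Write $E=E_n$, $R=R_n$, $W=W_n$, and let $D_{er}$ be the coefficient of $e\in E$ in $r\in R$. The matrix $D$ has image $W$ and satisfies $D_{ge,gr}=D_{er}$. We call the elements of $[n]$ \emph{sites}.

\paragraph{The equations.}
For $\gamma\in\F_2$ consider the following system, where $i\ne j$ range over sites and $e$ over $E$:
\begin{align*}
\sum_{r\in R}D_{er}h_{i,r}+\sum_{j\ne i}f_{i,j,e}&=[i=1]\,\beta_e, & f_{i,j,e}+f_{j,i,e}&=0 &&\text{over }\F_3,\\
x_i+\sum_{j\ne i}y_{i,j}&=[i=1]\,\gamma, & y_{i,j}+y_{j,i}&=0 &&\text{over }\F_2 .
\end{align*}
We split the long equations by adding variables for partial sums. Sums over $j$ are accumulated in increasing order of $j$. The sum over $r$ is accumulated along the tree. For each cell $z$ there is a variable $p_{i,e,z}$, and an equation says that it is the sum of the variables at the children of $z$. At a leaf the equation is $p_{i,e,z}=D_{ez}h_{i,z}$ if $z\in R$, and $p_{i,e,z}=0$ otherwise. Every equation now has at most $91$ variables, and distinct equations have distinct sets of variables. The \emph{site} of a variable is its first index.

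Let $J$ be the disjoint union of the set of cells and $\{0,\dots,n\}$. Each variable is specified by one of a bounded number of kinds and by its \emph{name}, the triple of its indices in $J^3$ (we repeat the last index if necessary). The group $G$ acts on $J$, fixing the integers. It thereby permutes the variables and the homogeneous parts of the equations.

\paragraph{The structures.}
The universe consists of the \emph{points} in $J^3$ and, for every variable $v$ over $\F_p$, the \emph{values} $(v,a)$ with $a\in\F_p$. We identify $J$ with the diagonal of $J^3$. The relations are as follows.
\begin{enumerate}[label=(R\arabic*)]
\item The three projections $J^3\to J$, the successor relation on $\{0,\dots,n\}$, the parent relation, and a unary predicate for each type of cell. A further $4$-ary relation links each fibre relation to its ordered triple, and links each of $w_{r,a}$, $u_{r,[a]}$, $r'_a$, $r''_a$ to $((e_i,a_i))_{i=1}^3$, for every $a$.
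\item For each kind, the relation linking each value to the name of its variable. For variables over $\F_3$, the cyclic relation from $(v,a)$ to $(v,a+1)$.
\item The set of triples $\bigl((e,a),\,(e,a+(-1)^b),\,(x_j,b)\bigr)$ with $j\in[n]$, $e\in E_{j-1}$, $a\in\F_3$, $b\in\F_2$.
\item For each equation and each ordering of its variables, the tuples of values that solve it. The relation symbol records the field and the sequence of coefficients, but not the constant term.
\item A graph on the universe, the \emph{skeleton}. Make $J$ a tree by joining each cell to its parent, consecutive integers to each other, and $0$ to $o$. Take the third Cartesian power of this tree, and join each value to the name of its variable.
\end{enumerate}
Let $\fA$ and $\fB$ be the structures for $\gamma=0$ and $\gamma=1$. They have $2^{O(n)}$ elements. Their signature does not depend on $n$ and has arity at most $91$. The skeleton is connected and has bounded degree.

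\paragraph{Realisations.}
For $T\subseteq[n]$ let $\fA[T]$ be the substructure induced by all points and the values of the variables with site in $T$. Define $\fB[T]$ in the same way. A \emph{$T$-realisation} acts on the points by some $g\in G$ and sends $(v,a)$ to $(gv,a+\hat v)$, for the variables $v$ with site in $T$. The \emph{shifts} $\hat v$ must satisfy
\begin{align}
\sum_{r}D_{er}\hat h_{i,r}+\sum_{j\ne i}\hat f_{i,j,e}&=[i=1]\,(\beta_{ge}-\beta_e), & \hat f_{i,i',e}+\hat f_{i',i,e}&=0,\label{eq:F3}\\
\hat x_i=\sigma_i(g),\qquad \hat x_i+\sum_{j\ne i}\hat y_{i,j}&=[i=1], & \hat y_{i,i'}+\hat y_{i',i}&=0,\label{eq:F2}
\end{align}
for all $e\in E$, all $i\in T$ and all $i'\in T\setminus\{i\}$. The shift of a partial sum is the corresponding sum of shifts.

These conditions say that the solutions of each equation within $T$ are carried to the solutions of its image. The condition $\hat x_i=\sigma_i(g)$ preserves (R3). So every $T$-realisation is an isomorphism $\fA[T]\to\fB[T]$, and it restricts to a $T'$-realisation for $T'\subseteq T$.

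\begin{lemma}\label{lem:noniso}
$\fA\not\cong\fB$.
\end{lemma}

\begin{proof}
By (R1), an isomorphism acts coordinatewise on $J^3$, by a permutation $g$ of $J$ that fixes the integers and preserves the tree and the types. By (R2) it sends $(v,a)$ to $(gv,a+\hat v)$ for some shifts $\hat v$. By (R3) it acts on the children $(e,a)$ of each $e\in E_{j-1}$ by an affine map of slope $(-1)^{\hat x_j}$. Every other child is determined by its parent, its type and a linked triple. Induction on the level shows that $g\in G$ and $\sigma_j(g)=\hat x_j$. By (R4) the isomorphism is an $[n]$-realisation.

Summing \eqref{eq:F3} over all sites gives $g^{-1}\beta-\beta\in W$, so $\chi(g)=1$ by Lemma~\ref{lem:beta}. Summing \eqref{eq:F2} gives $\sum_j\sigma_j(g)=1$, so $\chi(g)=-1$.
\end{proof}

\section{A common family of partial isomorphisms}\label{sec:family}

Given $k\ge 1$, put $n=19k+1$. The sites of a set of elements are the sites of the values in it. Let $\cS$ consist of the maps $t$ of size at most $k$ that are restrictions of a $T$-realisation, where $T$ is the set of sites of $\dom t$. This is a nonempty family of partial isomorphisms, closed under restriction.

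\begin{lemma}[Extension]\label{lem:ext}
Fix $g\in G$ and $T\subseteq[n]$.
\begin{enumerate}[label=(\alph*)]
\item If $T\subseteq T'\ne[n]$, every solution of \eqref{eq:F3} over $T$ extends to $T'$. The same holds for \eqref{eq:F2}.
\item If $\chi(g)=1$, every solution of \eqref{eq:F3} over $T$ extends to $[n]$. If $\chi(g)=-1$, the same holds for \eqref{eq:F2}.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), add one site $i$ at a time, and fix $j\notin T'$. The shifts $\hat f_{i,i',e}$ and $\hat y_{i,i'}$ towards earlier sites $i'$ are forced. The shifts $\hat f_{i,j,e}$ and $\hat y_{i,j}$ are unconstrained, and we use them to satisfy the equations at $i$.

For (b), extend by (a) to all sites but one, say $i$. Now all $\hat f_{i,j,e}$ and $\hat y_{i,j}$ are forced. Given the equations at the other sites, those at $i$ are equivalent to the sums over all sites. For \eqref{eq:F3} this sum is $D\sum_j\hat h_j=g^{-1}\beta-\beta$. If $\chi(g)=1$, the right-hand side lies in $W$ and we can solve for $\hat h_i$. For \eqref{eq:F2} the sum is $\sum_j\sigma_j(g)=1$, which holds if $\chi(g)=-1$.
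\end{proof}

\begin{lemma}[Both signs occur]\label{lem:both}
Let $t\in\cS$ have site set $T$. Then $t$ extends to a $T$-realisation with $\chi(g)=1$ and to one with $\chi(g)=-1$.
\end{lemma}

\begin{proof}
Let $X$ be the set of cells that occur in the points of $\dom t$ or in the names of its values. Then $|X|\le3k$ and $|T|\le k$. As $n>18k+k$, Lemma~\ref{lem:hide} gives a level $j\notin T$ and an element $\tau$ fixing $X$ whose only nonzero sign bit is $\sigma_j(\tau)$.

We lift $\tau$ to an automorphism of $\fA[T]$. If $1\in T$, put $\hat f_{1,j,e}=\beta_{\tau e}-\beta_e$ for all $e$. Set all other shifts $\hat h,\hat f,\hat x,\hat y$ to zero, and give the partial sums the induced shifts. Since $j\notin T$, these shifts satisfy \eqref{eq:F3} for $\tau$, and they satisfy \eqref{eq:F2} with $[i=1]$ replaced by $0$. A shift is nonzero only if the name of the variable contains a generator moved by $\tau$. So this automorphism fixes $\dom t$ pointwise. Applying it before a realisation of $t$ gives another realisation of $t$, with $g\tau$ in place of $g$, and $\chi(\tau)=-1$.
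\end{proof}

\section{Two distributions for each local map}\label{sec:dist}

\begin{proposition}\label{prop:witness}
The family $\cS$ is a $k$-witness from $\fA$ to $\fB$.
\end{proposition}

\begin{proof}
Fix $t\in\cS$ with site set $T$.

For (W1), take a $T$-realisation of $t$. For each site $i\notin T$ extend it to $T\cup\{i\}$ by Lemma~\ref{lem:ext}(a), and use this extension on the values at site $i$. Together with the realisation itself, these maps form the required bijection.

For (W2), first take a $T$-realisation of $t$ with $\chi(g)=1$. By Lemma~\ref{lem:ext}(b), fix a solution of \eqref{eq:F3} over $[n]$ that extends its ternary shifts. For a set $U$ of at most $k$ elements, let $T_U$ be the union of $T$ and the sites of $U$. Then $|T_U|\le2k<n$. Choose uniformly at random a solution of \eqref{eq:F2} over $T_U$ that extends the given binary shifts. This yields a random $T_U$-realisation. Its restriction to $U$ has a distribution $P_U$ on $\cS(U)$.

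By Lemma~\ref{lem:ext}(a), the spaces from which we sample are nonempty affine spaces over $\F_2$, and the restriction maps between them are onto. A surjective affine map preserves the uniform distribution. So the $P_U$ are compatible under restriction, and their denominators are powers of $2$. Moreover $P_{\dom t}=[t]$.

Now take a realisation of $t$ with $\chi(g)=-1$, which exists by Lemma~\ref{lem:both}, and exchange the roles of \eqref{eq:F3} and \eqref{eq:F2}. We obtain compatible distributions $P'_U$ whose denominators are powers of $3$, with $P'_{\dom t}=[t]$. Choose $a$ such that all $2^aP_U$ and $3^aP'_U$ are integral, and integers $\lambda,\lambda'$ with $\lambda2^a+\lambda'3^a=1$. Then $r_U=\lambda2^aP_U+\lambda'3^aP'_U$ is the required family.

Realisations are bijections that preserve sites. Restricting the inverses of the same random realisations to subsets of $\fB$ therefore gives the family for $t^{-1}$.
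\end{proof}

\section{Passing to graphs of bounded degree}\label{sec:graphs}

Put $\rho=91$. For $\mathfrak C\in\{\fA,\fB\}$ we define a graph $\mathfrak C^*$. Start with the vertices $(\bar u,i)$, where $\bar u\in\mathfrak C^\rho$ and $0\le i\le\rho$. For $i\ge1$ join $(\bar u,0)$ to $(\bar u,i)$. Also join $(\bar u,i)$ to $(\bar v,i)$ if the tuples differ only in coordinate $i$ and $u_i,v_i$ are adjacent in the skeleton. Give $(\bar u,i)$ the colour $i$ for $i\ge1$, and colour $(\bar u,0)$ by the atomic type of $\bar u$, including equalities. The list of possible colours is finite and independent of $n$. Number it by positive integers, attach to each vertex as many leaves as the number of its colour, and forget the colours. The graph $\mathfrak C^*$ has bounded degree and $2^{O(n)}$ vertices.

\begin{lemma}\label{lem:graphs}
If $\fA^*\cong\fB^*$, then $\fA\cong\fB$. If $\fA\eqZ[\rho k]\fB$, then $\fA^*\eqZ\fB^*$.
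\end{lemma}

\begin{proof}
The added leaves are exactly the vertices of degree one, so an isomorphism preserves the colours. It thus has the form $(\bar u,i)\mapsto(\Psi\bar u,i)$, where $\Psi$ preserves atomic types and skeleton steps in each coordinate. Since the skeleton is connected, two tuples agree in coordinate $i$ if and only if they are joined by steps in the other coordinates. So $\Psi$ acts by a separate bijection in each coordinate. Constant tuples go to constant tuples, so these bijections coincide. The common bijection preserves the atomic types of $\rho$-tuples and is therefore an isomorphism.

Let $\cS$ be a $\rho k$-witness. Every vertex of $\fA^*$ is a $\rho$-tuple together with a tag. A map $s\in\cS$ acts on the vertices whose tuples lie in its domain, keeping the tags, and this action is a partial isomorphism. For a set $U$ of at most $k$ vertices let $U^\downarrow$ be the set of entries of its tuples. Let $\cS^*(U)$ consist of the maps on $U$ induced by $\cS(U^\downarrow)$. This correspondence commutes with restriction and inversion, so it transfers (W2).

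For (W1), let $s_0\in\cS(U^\downarrow)$ with $|U|<k$. Given $\bar u$, define $v_1,\dots,v_\rho$ in turn. Let $v_l$ be the image of $u_l$ under a fixed bijection that (W1) provides for $s_{l-1}$, and put $s_l=s_{l-1}\cup\{u_l\mapsto v_l\}$. The map $\bar u\mapsto\bar v$ is a bijection that preserves atomic types. Keeping the tags, it gives the required bijection $\fA^*\to\fB^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n=19\rho k+1$, $A_k=\fA^*$ and $B_k=\fB^*$. Apply Lemma~\ref{lem:noniso}, Proposition~\ref{prop:witness} at width $\rho k$, and Lemma~\ref{lem:graphs}.
\end{proof}

\section{Coset constraints}\label{sec:coset}

Let $I$ be a finite set of variables with finite groups $\Gamma_v$, $v\in I$, and put $\Gamma_U=\prod_{v\in U}\Gamma_v$. A \emph{$k$-system} is a family of nonempty sets $S(U)\subseteq\Gamma_U$, $|U|\le k$, closed under restriction. A \emph{weighting} $\mu$ over a ring is a family of formal linear combinations $\mu_U$ of elements of $S(U)$ that is compatible under restriction. It is \emph{pinned at} $s\in S(U)$ if $\mu_U=[s]$. The system is \emph{cohomological} if every element has an integral weighting pinned at it. In that case all restriction maps $S(U)\to S(U')$ are onto. Whenever cohomological $k$-consistency~\cite{OC22} accepts an instance, its fixpoint is a cohomological $k$-system of partial solutions. It accepts every satisfiable instance.

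A \emph{coset system} is a cohomological system in which each $S(U)$ is a right coset of a subgroup $H(U)\le\Gamma_U$. The restriction maps $H(U)\to H(U')$ are then onto as well. For $d\le k$ put
\[
\Sol_d(S)=\{x\in\Gamma_I: x_U\in S(U)\text{ whenever }|U|\le d\}.
\]

Fix a prime $p$. Let $\mathcal P_d$ be the $\F_p$-span of the functions on $\Gamma_I$ that depend on at most $d$ variables. It has a basis consisting of the indicators of the events $x_U=a$, where $|U|\le d$ and no coordinate of $a$ is the identity. A weighting $\mu$ over $\F_p$ therefore defines a linear form on $\mathcal P_k$. This form kills every function of $x_U$ that vanishes on $S(U)$. For $f\in\mathcal P_e$, the product $f\mu$ is a weighting of width $k-e$. We say that $\mu$ is \emph{$d$-represented on} $X\subseteq\Gamma_I$ if some $\F_p$-linear combination of points of $X$ agrees with $\mu$ on $\mathcal P_d$. By duality, this holds if and only if $\mu$ kills every $f\in\mathcal P_d$ that vanishes on $X$.

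\begin{proposition}\label{prop:rep}
For all $c,d\ge1$ there is a $k$ such that the following holds. If $S$ is a coset $k$-system over groups of order at most $c$ and $p$ is any prime, then every weighting over $\F_p$ is $d$-represented on $\Sol_d(S)$.
\end{proposition}

Applied to pinned weightings, this shows that every element of $S(U)$ with $|U|\le d$ extends to $\Sol_d(S)$. We need one standard averaging argument.

\begin{lemma}\label{lem:coprime}
Let $K\le G$ be finite groups with $p\nmid[G:K]$, and let $V$ be a finite $\F_pG$-module. Suppose that for any composition factors $L,L'$ of $V$, the groups $K$ and $G$ have the same image in $\GL(L)\times\GL(L')$. Then every $K$-submodule of $V$ is a $G$-submodule.
\end{lemma}

\begin{proof}
By passing to quotients, it suffices to treat a simple $K$-submodule. The composition factors of $V$ remain simple over $K$. So the submodule is the image of a $K$-map $\iota:L\to V$, where $L$ is a $G$-composition factor. The average $\iota'=[G:K]^{-1}\sum_{gK}g\iota g^{-1}$ is a $G$-map, and $\theta=\iota-\iota'$ has average zero. Suppose that $\theta\ne0$, and let $V_i$ be the least term of a $G$-composition series that contains its image. The induced $K$-map $L\to V_i/V_{i-1}$ is nonzero. By hypothesis it is a $G$-map, so it equals its average, which is zero. Hence $\theta=0$ and $\iota$ is a $G$-map.
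\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
List the groups of order at most $c$, up to isomorphism, by nondecreasing order. We prove the statement, for all $d$, for systems whose groups are among the first $j$ in the list. The case $j=1$ is trivial. Let $\Gamma$ be the $j$-th group, $j>1$. Throughout, $k$ is sufficiently large in terms of $c$, $j$ and $d$.

Translate each coordinate so that $S(\{v\})=H(\{v\})$, and replace $\Gamma_v$ by this subgroup. Call $v$ \emph{active} if $\Gamma_v\cong\Gamma$, and identify $\Gamma_v$ with $\Gamma$ in that case. Fix a minimal normal subgroup $\Lambda$ of $\Gamma$. Put $\Lambda_v=\Lambda$ for active $v$ and $\Lambda_v=1$ otherwise, and $\Lambda_U=\prod_{v\in U}\Lambda_v$. Bars denote images modulo these subgroups. The induction hypothesis applies to the coset system $\bar S$. For a parameter $e$, chosen below in terms of $c$ and $d$, let $X\subseteq\Gamma_I$ be the full preimage of $\bar X=\Sol_e(\bar S)$.

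\medskip\noindent\emph{Step 1. Every weighting $\mu$ is $e$-represented on $X$.}
Identify $\Gamma_v$ with $\bar\Gamma_v\times\Lambda_v$ as a set, so that $X=\bar X\times\Lambda_I$. Expand $f\in\mathcal P_e$ in the indicator basis on $\Lambda_I$. This gives $f=\sum_\alpha f_\alpha(\bar x)\,b_\alpha$, where the $b_\alpha$ are distinct basis functions of at most $e$ variables and $f_\alpha\in\mathcal P_e$. If $f$ vanishes on $X$, then every $f_\alpha$ vanishes on $\bar X$. The image of $b_\alpha\mu$ is a weighting on $\bar S$ of width $k-e$, and by induction it kills $f_\alpha$. Hence $\mu(f)=0$.

\medskip\noindent\emph{Step 2. The case that $\Lambda$ is non-abelian.}
Take $e=2d$, and let $Q=\Gamma/C_\Gamma(\Lambda)$. The perfect group $\Lambda$ embeds in $Q$ as its unique minimal normal subgroup, and $\Gamma$ embeds in $\bar\Gamma\times Q$. For active $v\in U$ let $\phi_v:H(U)\to Q$ be the natural surjection.

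Call an active $v$ \emph{tied} to $w$ if the kernel of $H(\{v,w\})\to\bar\Gamma_w$ is contained in $\ker\phi_v$. Then $x_v$ is determined by $\bar x_v$ and $\bar x_w$ on $S(\{v,w\})$. Call two untied active variables $v,w$ equivalent if $\ker\phi_v=\ker\phi_w$ in $H(\{v,w\})$. Then $x_v$ is determined by $\bar x_v$ and $x_w$. Transitivity is seen in the groups $H(\{u,v,w\})$. Choose a representative of each class. Every other active variable receives a \emph{partner}: a variable to which it is tied, or its representative.

Let $v\in U$ be a representative. Consider in $H(U)$ the kernels of the maps to $\bar\Gamma_w$ for $w\in U$, and the kernels of $\phi_w$ for the other representatives $w\in U$. None of these normal subgroups lies in $\ker\phi_v$; for the second kind, note that containment would force equality. So the image of each under $\phi_v$ contains $\Lambda$. Since $\Lambda$ is perfect, the same holds for their iterated commutator, and hence for their intersection. The elements of this intersection lie in $\Lambda_U$, are trivial at the other representatives, and take every value in $\Lambda$ at $v$. Consequently:
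\begin{quote}
$(*)$ Every element of $\bar S(U)$ has a lift in $S(U)$ with arbitrarily prescribed lifts at the representatives in $U$.
\end{quote}

For $x\in X$ define $\pi(x)$ as follows. Keep the values at inactive variables and at representatives. At any other $v$, with partner $w$, take the value at $v$ of an element of $S(\{v,w\})$ that lifts $(\bar x_v,\bar x_w)$ and agrees with $x$ at $w$ if $w$ is a representative. This value exists by $(*)$, and it is unique. Let $|U|\le d$, and let $U^+$ consist of $U$ and the partners of its elements. By $(*)$ for $U^+$ we have $\pi(x)_U\in S(U)$. Moreover $\pi(x)_U$ depends only on $x_{U^+}$, and it equals $x_U$ when $x_{U^+}\in S(U^+)$. So $\pi$ carries a $2d$-representation of $\mu$ on $X$ to a $d$-representation on $\Sol_d(S)$.

\medskip
From now on $\Lambda$ is an elementary abelian $q$-group. Steps 1, 3 and 4 do not use the normalisation $S(\{v\})=\Gamma_v$, so they apply to every coset system over the same groups. Put
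\[
a=2d,\qquad \delta=(a+1)(c+1)^c,\qquad e=a\delta+a+1,\qquad Y=X\cap\Sol_a(S).
\]
The set $X$ is nonempty by Step~1. The group $G=\{g\in\Gamma_I:\bar g_U\in\bar H(U)\text{ for }|U|\le e\}$ acts regularly on it by left multiplication.

\medskip\noindent\emph{Step 3. Every weighting over $\F_q$ is $(a+1)$-represented on $Y$, and $Y$ is an orbit of a subgroup of $q$-power index in $G$.}

For $|U|\le a$ let $M_U=\Lambda_U/(\Lambda_U\cap H(U))$, written additively. It is a $G$-module under conjugation. For $x\in X$ write $x_U=\lambda y$ with $\lambda\in\Lambda_U$ and $y\in S(U)$, and let $\Phi_U(x)$ be the class of $\lambda$ in $M_U$. This is well defined, and it vanishes exactly when $x_U\in S(U)$. We extend $\Phi_U$ by zero to the other values of $x_U$. If $g_U=\lambda'h$ with $\lambda'\in\Lambda_U$ and $h\in H(U)$, then $\Phi_U(gx)=g\cdot\Phi_U(x)+\lambda'$. So there is an affine action $*$ of $G$ on $M=\bigoplus_UM_U$ for which $\Phi=(\Phi_U):X\to M$ is equivariant, and $Y=\Phi^{-1}(0)$. Every weighting $\mu$ over $\F_q$ satisfies
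\begin{equation}\label{eq:kill}
\mu(f\,\Phi)=0\qquad(f\in\mathcal P_{k-a}).
\end{equation}

The module $M$ is a quotient of a direct sum of modules $\Lambda_v$. Choose submodules $M=M_0\supseteq M_1\supseteq\dots\supseteq M_t=0$ such that each $M_i/M_{i+1}$ is a quotient of some $\Lambda_v$. Let $Y_i=X\cap\Phi^{-1}(M_i)$ and $G_i=\{g:g*0\in M_i\}$. If $Y_i$ is nonempty, it is a $G_i$-orbit. Consider the assertions
\begin{itemize}
\item[$(\mathrm A_i)$] $Y_i\ne\emptyset$ and $[G:G_i]$ is a power of $q$;
\item[$(\mathrm B_i)$] every weighting over $\F_q$ is $(a+1)$-represented on $Y_i$.
\end{itemize}
Clearly $(\mathrm A_0)$ holds. The two implications below complete Step~3. The number $t$ is unbounded, but the width they require does not depend on $i$.

\smallskip\emph{$(\mathrm A_i)$ implies $(\mathrm B_i)$.}
Let $P$ be a Sylow $q$-subgroup of $G$. Then $G=PG_i$, so the image of $\Phi(X)$ in $V=M/M_i$ is the orbit $P*0$. Let $\mathfrak m$ be the augmentation ideal of $\F_qP$. The power $\mathfrak m^c$ kills every module of dimension at most $c$. Hence it kills $V$, and $\mathfrak m^{c(a+1)}$ kills the permutation module $\F_q[\Gamma_U]=\bigotimes_{v\in U}\F_q[\Gamma_v]$ for $|U|\le a+1$.

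For $0\le l<c$ put $V_l=\mathfrak m^lV$ and $P_l=\{g\in P:g*0\in V_l\}$. The group $P_l$ acts on $V_l/V_{l+1}$ by translations. Choose $g_1,g_2,\ldots\in P_l$ whose translations form a basis of the group of all these translations. There are then linear forms $\alpha_1,\alpha_2,\dots$ on $V$, whose values we read in $\{0,\dots,q-1\}$, such that
\[
\tau_l(z)=g_1^{\alpha_1(z)}g_2^{\alpha_2(z)}\cdots
\]
satisfies $\tau_l(z)*z\in V_{l+1}$ for every $z\in V_l\cap(P*0)$. For $z\in V$ put $z_0=z$, $z_{l+1}=\tau_l(z_l)*z_l$, and $\tau(z)=\tau_{c-1}(z_{c-1})\cdots\tau_0(z_0)$. Then $\tau(0)=1$, and $\tau(z)*z=0$ for all $z\in P*0$.

We bound the degree of $\tau$. We have $g^\alpha=\sum_{s<q}\binom\alpha s(g-1)^s$, and $\binom\alpha s$ is a polynomial of degree $s$ in $\alpha$ over $\F_q$. So on a module killed by $\mathfrak m^L$, the matrix entries of $\tau_l(z)$ are polynomials in $z$ of degree less than $L$. The affine action on $V$ is given by a linear action on $V\oplus\F_q$, which $\mathfrak m^{c+1}$ kills. Hence $z_l$ has degree at most $(c+1)^l$ in $z$. On $\F_q[\Gamma_U]$ with $|U|\le a+1$, the entries of $\tau(z)$ therefore have degree at most $c(a+1)\sum_{l<c}(c+1)^l\le\delta$.

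Define $\pi:X\to Y_i$ by $\pi(x)=\tau(\Phi(x)+M_i)\,x$. Let $f$ be a function of $x_U$ with $|U|\le a+1$. On $X$, the function $f\circ\pi$ is the sum of $f$ and of terms that are products of a function of $x_U$ with a nonconstant monomial of degree at most $\delta$ in the coordinates of $\Phi$. These terms lie in $\mathcal P_e$, and $\mu$ kills them by \eqref{eq:kill}. So $\pi$ carries an $e$-representation of $\mu$ on $X$ to an $(a+1)$-representation on $Y_i$.

\smallskip\emph{$(\mathrm A_i)$ and $(\mathrm B_i)$ imply $(\mathrm A_{i+1})$.}
Let $M_i/M_{i+1}$ be a quotient of $\Lambda_v$, and let $G_i^0$ be the kernel of $G_i\to\bar\Gamma_v$. Since $\Lambda_v$ is abelian, $G_i^0$ acts on $M_i/M_{i+1}$ by translations. Fix $s\in S(\{v\})$. Reduce a weighting pinned at $s$ modulo $q$, represent it on $Y_i$, and keep only the terms in $Y'=\{x\in Y_i:\bar x_v=\bar s\}$. The resulting combination $\nu$ has total weight $1$, and $\nu(\Phi)=0$ by \eqref{eq:kill}. The set $Y'$ is a $G_i^0$-orbit, so the image of $\Phi(Y')$ in $M_i/M_{i+1}$ is an affine subspace. It contains its affine combination $\nu(\Phi)=0$. Thus $Y_{i+1}$ has a point above every $\bar s\in\bar S(\{v\})$.

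It follows that $G_{i+1}$ maps onto $\bar H(\{v\})$, so $G_i=G_i^0G_{i+1}$. The index $[G_i:G_{i+1}]$ is therefore the size of the $G_i^0$-orbit of $0$ in $M_i/M_{i+1}$, which is a power of $q$.

\smallskip
Step~3 proves the proposition for $p=q$. Applied to pinned weightings, it also shows that every element of $S(U)$ with $|U|\le2d$ extends to $Y$.

\medskip\noindent\emph{Step 4. Let $p\ne q$. If $f\in\mathcal P_d$ depends only on $\bar x$ and vanishes on $\Sol_{2d}(S)$, then every weighting over $\F_p$ kills $f$.}

The set $\bar Y$ is an orbit of a subgroup $K$ of $q$-power index in $\bar G$. Both $K$ and $\bar G$ map onto $\bar H(U)$ for $|U|\le2d$. Consider the $\bar G$-module of functions on $\bar X$ spanned by the functions of at most $d$ variables. On each of its composition factors, $\bar G$ acts through some $\bar H(U)$ with $|U|\le d$. So Lemma~\ref{lem:coprime} applies. The functions vanishing on $\bar Y$ form a $K$-submodule, and hence a $\bar G$-submodule. As $\bar G$ is transitive on $\bar X$, they vanish on $\bar X$. Now apply Step~1.

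\medskip\noindent\emph{Step 5. The proposition holds for $p\ne q$.}
Let $f=\sum_{|U|\le d}f_U$ vanish on $\Sol_d(S)$, where $f_U$ is a function of $x_U$. The group $H=\{g:g_U\in H(U)\text{ for }|U|\le2d\}$ acts regularly on $\Sol_{2d}(S)$. By Step~3 it maps onto $H(U)$ for $|U|\le2d$. The identity of $\F_pH$ is a sum of primitive idempotents, so it suffices to prove $\mu(\varepsilon f)=0$ for each of them. The function $\varepsilon f=\sum_U\varepsilon f_U$ vanishes on $\Sol_{2d}(S)$. Let $L$ be the simple quotient of $\F_pH\varepsilon$. Recall that $\varepsilon$ kills every finite module that does not have $L$ as a composition factor.

If each $\varepsilon f_U$ vanishes on $S(U)$, we are done. Otherwise $L$ is a composition factor of $\F_p^{S(U_0)}$ for some $|U_0|\le d$. For $|U|\le d$ put $T=U\cup U_0$ and $O=\{h\in H(T)\cap\Lambda_T:h_{U_0}=1\}$. This is a normal $q$-subgroup of $H(T)$, and it acts trivially on $L$. Since $p\ne q$, the module $\F_p^{S(T)}$ is the direct sum of its $O$-invariants and a submodule none of whose composition factors has nonzero $O$-invariants. The idempotent $\varepsilon$ kills the second summand. So $\varepsilon f_U$ is $O$-invariant on $S(T)$. That is, on $S(T)$ it depends only on $\bar x_U$ and $x_{U_0}$.

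Fix $s\in S(U_0)$ and put $S^s(U)=\{y_U:y\in S(U\cup U_0),\ y_{U_0}=s\}$. Multiplying a weighting $\mu$ on $S$ by the indicator of $x_{U_0}=s$ gives a weighting $\mu^s$ on $S^s$. Doing this to pinned weightings shows that $S^s$ is a coset $(k-d)$-system. By the previous paragraph there is an $f^s\in\mathcal P_d$ that depends only on $\bar x$, agrees with $\varepsilon f$ on $\Sol_{2d}(S^s)$, and satisfies $\mu^s(f^s)=\mu^s(\varepsilon f)$. Since $\Sol_{2d}(S^s)\subseteq\Sol_{2d}(S)$, Step~4 for $S^s$ gives $\mu^s(f^s)=0$. Summing over $s$ gives $\mu(\varepsilon f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
(a) Let $S$ be a cohomological $k$-system of partial solutions. Let $S'(U)$ be the closure of $S(U)$ under $(x,y,z)\mapsto xy^{-1}z$. This set is a coset, and it consists of partial solutions because the constraints are cosets. Take weightings pinned at $x$, $y$ and $z$, and push their product forward along this operation. The result is pinned at $xy^{-1}z$. Hence $S'$ is a coset system. For large $k$, Proposition~\ref{prop:rep} gives a point of $\Sol_c(S')$, and this point is a solution.

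(b) Take a $ck$-witness. By (W1), corresponding colour classes have the same size. Number the vertices in each class. Introduce one variable per colour, ranging over the bijections between the two classes, that is, over a symmetric group of order at most $c!$. For any two colours, the isomorphisms between the subgraphs they induce form a coset. The solutions of these constraints are the isomorphisms of the graphs. The members of the witness whose domains are unions of at most $k$ classes form a cohomological $k$-system of partial solutions. The proof of (a) gives a solution when $k$ is large in terms of $c$.
\end{proof}

\section{How large must $k$ be?}\label{sec:width}

We use three operations on a pair of coloured graphs with a $k$-witness $\cS$, where $k\ge2$. In each case an isomorphism of the new pair is an isomorphism of the old one.
\begin{enumerate}[label=(\roman*)]
\item \emph{Individualising a set $C$.} Choose $t\in\cS(C)$, and for each $z\in C$ give $z$ and $t(z)$ a new common colour. The maps $s$ of size at most $k-|C|$ with $s\cup t\in\cS$ form a $(k-|C|)$-witness. For (W2), take the family pinned at $s\cup t$, keep the terms of $r_{U\cup C}$ that extend $t$, and restrict them to $U$.
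\item \emph{Colour refinement.} If $\{v\mapsto w\}\in\cS$, then (W1) gives a colour-preserving bijection that maps the neighbours of $v$ onto those of $w$. So $\cS$ remains a witness after each round of refinement. In the stable colouring, vertices of the same colour, in either graph, have equally many neighbours of each colour.
\item \emph{Complementing} the edges between two colour classes, or inside one class, in both graphs. The family $\cS$ remains a witness.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Start with the stable colouring. Suppose that some vertex of $A$ has more than $m$ neighbours and more than $m$ non-neighbours in one colour class. Individualise it and refine. This lowers $\sum_Q\max\{|Q|-m,0\}$, summed over the classes $Q$ of $A$, by at least $m$. So the process stops after at most $N/m$ steps. Then complement each pair of classes, and each single class, in which more than half of the possible edges are present. Now every vertex has at most $m$ neighbours of each colour.

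Let $A_1$ be the union of the components of $A$ with more than $m$ vertices. Choose a maximal set $C\subseteq A_1$ of vertices at pairwise distance greater than $2m$. The balls of radius $m$ around them are disjoint and have more than $m$ vertices each, so $|C|\le N/m$. Individualise $C$ and refine. We are left with a witness $\cS$ of width at least $k_0(m)$.

Every $v\in A_1$ is the end of a walk of length at most $2m$ from some $z\in C$. Since the colouring is stable, every vertex of $A$ with the colour of $v$ is the end of a walk from $z$ with the same sequence of colours. There are at most $m^{2m}$ such walks. So $A_1$ is a union of colour classes of size at most $m^{2m}$. The vertices of $B$ with these colours form a union $B_1$ of components, and $\cS$ restricts to a witness from $A_1$ to $B_1$. If $k_0(m)$ is large enough, Theorem~\ref{thm:coset}(b) gives $A_1\cong B_1$.

Finally let $f$ be the bijection that (W1) provides for the empty map. Let $v\in A\setminus A_1$. Its component has at most $m$ vertices, so for $k_0(m)\ge m$ the map $v\mapsto f(v)$ extends within $\cS$ to the whole component. The extension preserves colours and hence degrees, so its image is the component of $f(v)$. Therefore $A\setminus A_1$ and $B\setminus B_1$ have equally many vertices in components of each coloured isomorphism type. They are isomorphic, and so $A\cong B$.
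\end{proof}

\section{Discussion}\label{sec:disc}

\paragraph{Why large colour classes are needed.}
In Step~4 of Section~\ref{sec:coset}, each composition factor is controlled by a bounded number of variables. This is why constraints in characteristic $q$ create no hidden relations in characteristic $p$. Lemmas~\ref{lem:beta} and~\ref{lem:hide} produce the opposite situation. The character $\chi$ is a composition factor of a permutation module over $\F_3$, yet it is nontrivial on the pointwise stabiliser of any set of fewer than $n/6$ cells.

\paragraph{Size.}
We have shown that $w(N)=\Omega(\log N)$ and $w(N)=o(N)$, and the gap is wide. We have not optimised the constants in Theorem~\ref{thm:main}. The function $k_0(m)$ in our proof grows very fast, so the proof gives no bound of the form $N^{1-\epsilon}$.

\paragraph{Open questions.}
\begin{enumerate}[label=(\arabic*)]
\item Is $w(N)$ polylogarithmic, or at least $N^{\epsilon}$ for some $\epsilon>0$? The first alternative would give a new quasi-polynomial isomorphism test. The second is the polynomial half of the question in~\cite{Gka26}.
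\item Does Theorem~\ref{thm:main} hold with $\Delta=3$? In a connected cubic graph the stabiliser of an edge is a $2$-group, whereas our construction uses both $2$ and $3$.
\item Does Theorem~\ref{thm:coset}(a) extend to all templates with a Maltsev polymorphism?
\end{enumerate}

\end{document}
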